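\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Bic}{Bic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{Atheorem}{Theorem A}
\newtheorem*{Btheorem}{Theorem B}
\newtheorem*{Ctheorem}{Theorem C}
\newtheorem*{Dtheorem}{Theorem D}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Extended weak order of periodic arrangements]{When the extended weak order of a periodic arrangement is a lattice}
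\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The chambers of a finite central hyperplane arrangement form a lattice, for every choice of base chamber, exactly when the arrangement is simplicial. In an infinite arrangement two chambers need not have an upper bound, and Dyer's extended weak order enlarges the set of chambers to the set of biclosed sets. Barkley and Speyer proved that the extended weak order of an affine Coxeter arrangement is a complete lattice.

In this paper, we determine all periodic arrangements in Euclidean space whose biclosed sets complete the poset of chambers to a lattice for every base chamber. The chambers must be products of simplices, and the only further obstruction is two-dimensional. We recover the theorem of Barkley and Speyer with no case analysis, and extend it to every restriction of an affine Coxeter arrangement and to every periodic simplicial line arrangement. We also show that it fails for some affine Weyl groupoids in each rank at least four, including those of the Lie superalgebras $A(2k-1,2\ell-1)^{(2)}$. For all periodic simplicial arrangements, we classify the biclosed sets and prove the analog of Dyer's conjecture on maximal chains.
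\end{abstract}

\maketitle

\section{Introduction}

Choose a base chamber $D$ in a real hyperplane arrangement $\cA$, and let $S(C)$ be the set of hyperplanes separating a chamber $C$ from $D$. Containment of the sets $S(C)$ is a partial order on the chambers. For the arrangement of a Coxeter group, this is the weak order. The weak order of a finite Coxeter group is a lattice, and the reason has nothing to do with the group: Bj\"orner, Edelman and Ziegler \cite{BEZ} showed that a finite central arrangement gives a lattice for every $D$ if and only if it is simplicial. Our aim is to find the corresponding statement for infinite periodic arrangements.

For these one needs more elements than the chambers. For $H\in\cA$, let $\alpha_H$ be an affine function which vanishes on $H$ and is positive on $D$. A subset $B\subseteq\cA$ is \newword{closed} if $H\in B$ whenever $\alpha_H$ is a positive combination of $\alpha_{H_1}$ and $\alpha_{H_2}$ with $H_1,H_2\in B$. It is \newword{biclosed} if $B$ and $\cA\setminus B$ are both closed. The \newword{extended weak order} $\Bic(\cA)$ is the set of biclosed sets, ordered by containment. It contains the sets $S(C)$. For a Coxeter arrangement the $\alpha_H$ are the positive roots up to scaling, and Dyer \cite{Dyer} conjectured that $\Bic(\cA)$ is a complete lattice in which each join is the closure of a union. Wang \cite{Wang} proved the lattice property for affine Coxeter groups of rank three, and Barkley and Speyer \cite{BS} proved the conjecture for all affine Coxeter groups. More recently, Barkley, Defant, Hersh, McCammond, McConville and Speyer \cite{Rank3} proved the lattice property for all Coxeter groups of rank three. Outside the Coxeter setting, McConville \cite{McC} showed that in a finite simplicial arrangement the biclosed sets are the sets $S(C)$, and that Dyer's formula for joins holds.

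Many infinite simplicial arrangements do not come from Coxeter groups. They arise from Weyl groupoids \cite{CMW}, from affine Lie superalgebras, and by restricting an affine Coxeter arrangement to an intersection of its hyperplanes \cite{DG,IW}. Completions of weak order for groupoids are discussed by Dyer in \cite{DyerII}. The results above suggest the following question.

\begin{question}\label{q:main}
Is the extended weak order of every affine simplicial arrangement a lattice?
\end{question}

The answer is no, and for periodic arrangements we can say exactly when it is yes. By a \newword{periodic arrangement} of dimension $n$ we mean a locally finite set of affine hyperplanes in $\RR^n$ which has bounded chambers and is invariant under a lattice of translations of rank $n$. It is \newword{simplicial} if its chambers are simplices, and \newword{polysimplicial} if they are products of simplices. The hyperplanes parallel to a linear subspace $L$ form, after dividing by their common direction, another periodic arrangement $\cA_L$. We call it a \newword{shadow} of $\cA$. Taking $L=0$ shows that $\cA$ is a shadow of itself.

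\begin{Atheorem}
For a periodic arrangement $\cA$, the following are equivalent.
\begin{enumerate}
\item For every base chamber, $\Bic(\cA)$ is a lattice whose finite members are the sets $S(C)$.
\item Every irreducible shadow of $\cA$ is simplicial.
\item The arrangement $\cA$ is polysimplicial, and every two-dimensional shadow having lines in at least three directions is simplicial.
\end{enumerate}
When these hold, $\Bic(\cA)$ is a complete lattice, and the join of any family of biclosed sets is the closure of its union.
\end{Atheorem}

A shadow of an affine Coxeter arrangement is again one, so condition (2) holds for these arrangements. Thus Theorem~A contains the main theorem of \cite{BS}. (Finite irreducible factors, which are allowed there, only multiply the poset by a finite lattice.) The proof in \cite{BS} orders the roots compatibly with the root poset and treats six root systems of rank three, by direct verification and by folding. We have neither a root poset nor a list of cases, and we argue by induction on shadows.

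The induction uses a classification of biclosed sets which holds whether or not they form a lattice. For affine Coxeter arrangements it is due to Barkley and Speyer \cite{BS2} and, independently, to Dyer.

\begin{Btheorem}
Let $\cA$ be a periodic polysimplicial arrangement. Its biclosed sets are in bijection with the following data: a face $F$ of the arrangement at infinity, together with a chamber and a sign for each irreducible factor of the shadow along $F$. The finite biclosed sets are the sets $S(C)$.
\end{Btheorem}

So for a periodic simplicial arrangement, $\Bic(\cA)$ is a lattice for every base chamber if and only if each two-dimensional shadow is a triangulation or a grid of parallelograms. This condition is easy to test.

\begin{Ctheorem}
The extended weak order is a complete lattice, for every base chamber, in every restriction of an affine Coxeter arrangement and in every periodic simplicial line arrangement.

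In each dimension $n\geq3$ there are crystallographic periodic simplicial arrangements whose extended weak order is not a lattice for some base chamber. These include the arrangements of the twisted affine Lie superalgebras $A(2k-1,2\ell-1)^{(2)}$ with $k,\ell\geq 1$ and $k+\ell=n$.
\end{Ctheorem}

Dyer's ``Conjecture A'' on maximal chains, of which \cite[Theorem D]{BS} is the affine Coxeter case, holds even in these examples.

\begin{Dtheorem}
Let $\cA$ be a periodic polysimplicial arrangement. For each maximal chain in $\Bic(\cA)$, there is exactly one total order on $\cA$ whose initial sections are the members of the chain.
\end{Dtheorem}

Section~\ref{sec:prelim} fixes notation and recalls the polygon argument behind the finite theory. In Section~\ref{sec:shadows} we study the geometry of shadows and of the arrangement at infinity. Section~\ref{sec:class} proves Theorems~B and~D. Section~\ref{sec:lattice} contains the main step, which deduces the lattice property from condition (2), and Section~\ref{sec:conclusion} finishes the proof of Theorem~A and of the first part of Theorem~C. The counterexamples are in Section~\ref{sec:counter}, and Section~\ref{sec:remarks} records what we leave open.

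\section{Preliminaries}\label{sec:prelim}

\subsection{Periodic arrangements and their shadows}
Throughout, $\cA$ is a periodic arrangement in $V=\RR^n$ with translation lattice $\Lambda$, and $p$ is a point of the base chamber $D$. We write $\bar\alpha$ for the linear part of an affine function $\alpha$. A \newword{normal} of a hyperplane is a nonzero linear function which is constant on it. In any arrangement, the normals of the walls of one chamber span the same space as the normals of all the hyperplanes.

A \newword{class} is a maximal set of parallel hyperplanes of $\cA$. There are finitely many classes, and each consists of the level sets $\{d=c\}$ of a normal $d$, where $c$ runs over a discrete periodic subset of $\RR$. The kernels of the normals form a finite central arrangement $\cA^\infty$, the \newword{arrangement at infinity}. We take its faces to be closed, and call the one-dimensional faces \newword{rays}.

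We regard $\cA_L$ both as a subset of $\cA$ and as an arrangement in $V/L'$, where $L'$ is the common kernel of its normals. Each normal takes a discrete set of values on $\Lambda$, so $L'$ is spanned by lattice vectors and $\cA_L$ is periodic. Its base chamber is the one containing $D$. For a vector $v$ or a face $F$, we write $\cA_v$ or $\cA_F$ for the shadow along its span. Every shadow has the form $\cA_v$, and a shadow of a shadow is a shadow.

The arrangement $\cA$ is the \newword{product} of nonempty subsets $Z$ and $Z'$ if $\cA=Z\sqcup Z'$ and the normals of $Z$ and of $Z'$ span complementary subspaces. A nonempty arrangement which is not a product is \newword{irreducible}. Every arrangement is uniquely a product of irreducible factors, and these are shadows. A two-dimensional arrangement is irreducible exactly when it has at least three classes.

A \newword{circuit} is a minimal linearly dependent set. The inward wall normals of a product of simplices split into circuits, one for each simplex, and every linear relation among them is a combination of the relations on these circuits. Two walls of a product of simplices are either parallel or meet in a face of codimension two.

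\subsection{Notions of closure in arrangements}
Given two distinct hyperplanes $H_1$ and $H_2$, their \newword{pencil} is the set of $H\in\cA$ with $\alpha_H$ in the span of $\alpha_{H_1}$ and $\alpha_{H_2}$. It is either the finite set of hyperplanes containing $H_1\cap H_2$, or a class. Its functions $\alpha_H$ lie in an open half-plane, so the pencil is linearly ordered up to reversal. This order has two \newword{extreme} members, the walls of the chamber of the pencil which contains $D$. If a class is $\dots,H_{-2},H_{-1},H_1,H_2,\dots$, with $D$ between $H_{-1}$ and $H_1$, then its order is
\[ H_1,\ H_2,\ H_3,\ \dots\ \dots,\ H_{-3},\ H_{-2},\ H_{-1}. \]
A set is closed when it meets each pencil in an order-convex subset, and biclosed when it meets each pencil in an initial or a final segment. In particular, a biclosed set is \newword{finite on} a given class, or \newword{cofinite on} it, or else \newword{halves} it, meaning that it contains exactly the hyperplanes on one side of $D$.

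The \newword{closure} of a set is the intersection of the closed sets containing it. The union and the intersection of a chain of biclosed sets are biclosed. Closed and biclosed sets restrict to closed and biclosed sets of any shadow. In a product, a pencil meeting both factors has only two members, so both properties can be checked in each factor separately.

To a subset $B$ we attach the \newword{orientation} given by $\psi_H=-\alpha_H$ for $H\in B$ and $\psi_H=\alpha_H$ for $H\notin B$. As observed in \cite{BS2}, the set $B$ is biclosed if and only if no three of the $\psi_H$ satisfy a linear relation with positive coefficients. We then call the orientation \newword{coherent}. This condition does not mention $D$, so symmetric difference with $S(C)$ takes biclosed sets for the base $D$ to biclosed sets for the base $C$. We picture $\psi_H$ as pointing to the side where it is positive. The hyperplanes of a class then point toward one slab if $B$ is finite on the class, away from one slab if $B$ is cofinite on it, and all in the same direction if $B$ halves it.

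\subsection{Biclosed sets at infinity}
For $v\in V$, let $R_v=\{H:\bar\alpha_H(v)<0\}$. These are the hyperplanes met by the ray from $p$ in direction $v$, and $\cA=R_v\sqcup\cA_v\sqcup R_{-v}$. Put
\[ \cI_v=\{B\in\Bic(\cA): R_v\subseteq B\subseteq R_v\cup\cA_v\}. \]
A biclosed set lies in $\cI_v$ if and only if $\bar\psi_H(v)\geq0$ for all $H$.

\begin{lemma}\label{lem:interval}
Let $v\in V$.
\begin{enumerate}
\item[(a)] The map $B\mapsto R_v\cup B$ takes closed subsets of $\cA_v$ to closed subsets of $\cA$. It is an isomorphism from $\Bic(\cA_v)$ onto the interval $\cI_v$ of $\Bic(\cA)$.
\item[(b)] For each chamber $P$ of $\cA_v$ and each finite $Y\subseteq R_v$, there is a chamber $C\subseteq P$ of $\cA$ with $Y\subseteq S(C)\subseteq R_v\cup\cA_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
If two linear functions are nonpositive at $v$, then a positive combination of them is negative at $v$ unless both vanish there. This gives the first claim in (a). The second follows by applying the first to $v$ and to $-v$.

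For (b), take $q\in P$. Only finitely many $\alpha_H$ are nonpositive at $q$. So for large $t$ the value $\alpha_H(q+tv)$ is positive for all $H\in R_{-v}$, and negative for all $H\in Y$. Choose such a $t$ with $q+tv$ on no hyperplane, and let $C$ be its chamber.
\end{proof}

\subsection{Polygons}
Suppose that $\cA$ is polysimplicial, and fix a coherent orientation. If chambers $C$ and $C'$ are adjacent across $H$ and $\psi_H>0$ on $C'$, we draw an arrow $C\to C'$ and call $H$ an \newword{exit} of $C$. Two nonparallel exits of $C$ meet in a face of codimension two, and by coherence $\psi_H<0$ on $C$ for every $H$ in their pencil. The chambers around this face therefore form two directed paths of equal length from $C$ to the opposite chamber. We call this the \newword{polygon} of the two exits.

The next lemma is a form of Newman's lemma \cite{Newman}. Arguments of this kind underlie the lattice theorems of \cite{BEZ,Dyer,McC}.

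\begin{lemma}\label{lem:newman}
Let $Q$ be a set of chambers which is connected under adjacency. Suppose that whenever two arrows within $Q$ leave the same chamber, their exits are not parallel and their polygon lies in $Q$. If no arrow within $Q$ leaves $E\in Q$, then every chamber of $Q$ has a directed path to $E$ in $Q$.
\end{lemma}

\begin{proof}
All arrows and paths below lie in $Q$. We claim that if $C$ has a path of length $k$ to $E$, and $C\to C'$, then $C'$ has a path of length $k-1$ to $E$. This is vacuous for $k=0$. For $k>0$, let the path begin with $C\to C''$, where we may assume $C''\neq C'$. The two arrows give a polygon whose paths have some length $m$. Applying induction repeatedly along the side through $C''$, we find that the last chamber of the polygon has a path of length $k-m$ to $E$. The other side then gives the required path from $C'$.

Thus the set of chambers with a path to $E$ is closed under following arrows in either direction, and so it is all of $Q$.
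\end{proof}

For $K\subseteq\cA$, let $Q(K)$ be the set of chambers $C$ with $S(C)\subseteq K$, ordered by containment of these sets. An \newword{upper wall} of $C$ is a wall not in $S(C)$. Any two upper walls of $C$ are the extreme members of their pencil, since $C$ and $D$ lie in the same chamber of that pencil.

\begin{lemma}\label{lem:chambers}
Let $\cA$ be polysimplicial and let $K$ be closed.
\begin{enumerate}
\item[(a)] If $K$ is finite, then $Q(K)$ has a greatest element.
\item[(b)] If $\cA$ is simplicial and $n\geq2$, then any maximal element of $Q(K)$ is greatest.
\item[(c)] If some chamber $C$ satisfies $\cA\setminus K\subseteq S(C)$, then there is a least such chamber.
\end{enumerate}
\end{lemma}

\begin{proof}
Each set of chambers in question fills an intersection of half-spaces, so it is connected. For (a) and (b), orient every hyperplane away from $D$. Two arrows leaving $C$ within $Q(K)$ cross upper walls lying in $K$, so their whole pencil lies in $K$. These walls are not parallel: in (a) because $K$ is finite, and in (b) because $C$ is a simplex. Hence their polygon lies in $Q(K)$, and Lemma~\ref{lem:newman} applies to any maximal element. In (a) there is one, since $Q(K)$ is finite.

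For (c), orient every hyperplane toward $D$. Two walls of $C$ which both separate it from $D$ are not parallel, and they are the extreme members of their pencil. If both lie in $K$, then so does the pencil. Apply Lemma~\ref{lem:newman} to a minimal chamber with $\cA\setminus K\subseteq S(C)$.
\end{proof}

\section{Theorems on shadows of polysimplicial arrangements}\label{sec:shadows}

A shadow of a simplicial arrangement need not be simplicial; for instance, $\widetilde A_3$ has the square grid as a shadow. We first show that the polysimplicial arrangements are closed under taking shadows. We use the following test, whose first step is similar to an incidence criterion in \cite[Section 2]{McC}.

\begin{lemma}\label{lem:test}
Suppose that for each chamber $P$ of $\cA$, and each set $\cH$ of walls of $P$ with linearly independent normals, there is a chamber $P_\cH$ with the following property: the hyperplanes separating $P$ from $P_\cH$ include $\cH$, and they all contain $\bigcap\cH$. Then $\cA$ is polysimplicial.
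\end{lemma}

\begin{proof}
Put $X=\bigcap\cH$. The hyperplanes which do not contain $X$ form an arrangement; let $G$ be its chamber containing $P$. For each $\cH'\subseteq\cH$, the chamber $P_{\cH'}$ lies in $G$, and the members of $\cH$ separating it from $P$ are exactly those of $\cH'$. So the convex set $G$ meets every open orthant cut out by $\cH$. No hyperplane through $X$ can then have $G$ on one side, and it follows that $G$ meets $X$. The open segment from a point of $G\cap X$ to a point of $P$ meets no hyperplane. Hence $\overline P$ contains a nonempty relatively open subset of $X$.

Let $\alpha_1,\dots,\alpha_m$ define the walls of $P$ and be positive on $P$. Suppose that a circuit among the $\bar\alpha_i$ has a relation $\sum_{i\in I}a_i\bar\alpha_i=\sum_{j\in J}b_j\bar\alpha_j$, with positive coefficients and with $I$ and $J$ disjoint and nonempty. Then $\sum a_i\alpha_i-\sum b_j\alpha_j$ is a constant $c$. The previous paragraph applies to the intersections $X_I$ and $X_J$ of the walls indexed by $I$ and by $J$. Evaluating on $\overline P\cap X_I$ gives $c\leq0$, and evaluating on $\overline P\cap X_J$ gives $c\geq0$. So $c=0$, and each $\alpha_j$ with $j\in J$ vanishes on $\overline P\cap X_I$, hence on $X_I$. Minimality of the circuit now gives $|J|=1$, and likewise $|I|=1$. But then two walls coincide, which is absurd.

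Thus every circuit has a relation with positive coefficients. Any nonzero relation is a sum of circuit relations agreeing with it in sign, so its positive support or its negative support contains a circuit. If two distinct circuits shared an element, then cancelling that element between their positive relations would contradict this. The circuits are therefore disjoint. They cover all the walls, because $P$ is bounded. Their spans are independent, since their relations span all relations. So $P$ is a product of simplices, one for each circuit.
\end{proof}

\begin{prop}\label{prop:shadow}
Every shadow of a polysimplicial arrangement is polysimplicial.
\end{prop}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:test} for a chamber $P$ of $\cA_v$ and a set $\cH$ of its walls with independent normals. Take the base chamber inside $P$. The set $K'$ of hyperplanes of $\cA_v$ containing $\bigcap\cH$ is closed, so $K=R_v\cup K'$ is closed in $\cA$.

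For each $H\in\cH$, Lemma~\ref{lem:interval}(b) gives a chamber $C_H$ with $H\in S(C_H)\subseteq R_v\cup\{H\}$. Applying the same lemma to a chamber of $\cA_v$ lying beyond all members of $\cH$, we get a chamber $C'$ such that $S(C')$ contains every $S(C_H)$. By Lemma~\ref{lem:chambers}(a), the set $Q(K\cap S(C'))$ has a greatest element $C$. Then $\cH\subseteq S(C)\cap\cA_v\subseteq K'$, so we may take $P_\cH$ to be the chamber of $\cA_v$ containing $C$.
\end{proof}

The next argument is a discrete version of Yudin's classical theorem that a closed cone defining a lattice order on $\RR^n$ is simplicial.

\begin{prop}\label{prop:infinity}
If $\cA$ is polysimplicial, then every chamber of $\cA^\infty$ is a simplicial cone.
\end{prop}

\begin{proof}
Let $\Gamma$ be an open chamber of $\cA^\infty$, with inward wall normals $d_1,\dots,d_m$. If these are dependent then, since they are all positive on $\Gamma$, there is a relation
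\begin{equation}\label{eq:relation}
\sum_{i\in I}a_id_i=\sum_{j\in J}b_jd_j
\end{equation}
with positive coefficients and with $I$ and $J$ disjoint and nonempty. Choose $x_k$ in the relative interior of the $k$th facet of $\Gamma$, and choose $u\in\Gamma$ with $u-x_j\in\Gamma$ for all $j\in J$. For $i\in I$, put $y_i=(1-\varepsilon)u+sx_i$. Taking first $\varepsilon>0$ small and then $s$ large, we have
\[ y_i-(u-x_j)=x_j-\varepsilon u+sx_i\in\Gamma \qquad (i\in I,\ j\in J). \]

For large generic $t$, let $C_j$ and $C_i'$ be the chambers of $p+t(u-x_j)$ and $p+ty_i$. Each $\alpha_H$ is monotone along the sequence $p$, $p+t(u-x_j)$, $p+ty_i$, because both steps lie in $\Gamma$. So $S(C_j)\subseteq S(C'_i)$. Lemma~\ref{lem:chambers}(a), applied to $\bigcap_iS(C_i')$, gives a chamber $C$ with $S(C_j)\subseteq S(C)\subseteq S(C_i')$ for all $i\in I$ and $j\in J$. Take $q\in C$. The gaps in each class are bounded, so there is a constant $g$, independent of $t$, with
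\[ d_j(q-p)\geq t\,d_j(u)-g\quad(j\in J),\qquad d_i(q-p)\leq t(1-\varepsilon)d_i(u)+g\quad(i\in I). \]
The two sides of \eqref{eq:relation} take the same positive value at $u$. For large $t$ they therefore take different values at $q-p$, a contradiction.
\end{proof}

For a Coxeter arrangement, the following lemma expresses the connectedness of the Dynkin diagram.

\begin{lemma}\label{lem:common}
Let $\cA$ be irreducible and polysimplicial, and let $r$ and $r'$ be distinct rays of one chamber of $\cA^\infty$. Then $\cA_r$ and $\cA_{r'}$ have no irreducible factor in common.
\end{lemma}

\begin{proof}
Suppose that $Z$ is a common factor. Let $\Gamma$ be the given chamber, with wall normals $d_1,\dots,d_n$, and let $J$ be the set of $j$ such that $d_j$ is a normal of $Z$.

The chamber of $(\cA_r)^\infty$ containing $\Gamma$ is bounded by the walls of $\Gamma$ through $r$. It is the product of a chamber of $Z^\infty$ and a chamber of $(\cA_r\setminus Z)^\infty$. Hence the normals of $Z$ lie in the span of the $d_j$ with $j\in J$, and each wall of the second chamber is $\ker d_k$ for some $k\notin J$. The same holds for $r'$.

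Let $G$ be the chamber of $(\cA\setminus Z)^\infty$ containing $\Gamma$. A chamber $\Gamma'\subseteq G$ of $\cA^\infty$ is separated from $\Gamma$ only by hyperplanes containing $r$ and $r'$, so $r$ and $r'$ are rays of $\Gamma'$ too. As $\Gamma'$ is simplicial, each of its walls contains $r$ or $r'$. A wall of $G$ is a wall of some such $\Gamma'$, so it belongs to $(\cA_r\setminus Z)^\infty$ or to $(\cA_{r'}\setminus Z)^\infty$. It is then a wall of the chamber of that arrangement containing $G$, so it is $\ker d_k$ with $k\notin J$.

It follows that all normals of $\cA\setminus Z$ lie in the span of the $d_k$ with $k\notin J$. Thus $\cA$ is the product of $Z$ and $\cA\setminus Z$, a contradiction.
\end{proof}

\section{Classification of biclosed sets}\label{sec:class}

In this section $\cA$ is polysimplicial. As in \cite{BS2}, we study a biclosed set through its behavior far out in each class.

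\begin{lemma}\label{lem:flow}
Let $B$ be a biclosed set which is cofinite on no class. Then either $B=S(C)$ for some chamber $C$, or $B\in\cI_v$ for some $v\neq0$.
\end{lemma}

\begin{proof}
Use the orientation attached to $B$. By hypothesis no chamber has two parallel exits, so Lemma~\ref{lem:newman} applies to the set of all chambers. Note that a directed path never leaves a half-space $\{\psi_H>0\}$. If some chamber $E$ has no exit, then every chamber has a path to $E$. So every $\psi_H$ is positive on $E$, and $B=S(E)$.

Otherwise there is an infinite directed path from $D$. The convex set $\bigcap_{H\notin B}\{\psi_H\geq0\}$ is then unbounded, so it contains a ray in some direction $v\neq0$. Thus $\bar\psi_H(v)\geq0$ for $H\notin B$. If $H\in B$, a parallel hyperplane $H'$ on the other side of $D$ is not in $B$, and $\bar\psi_{H'}$ is a positive multiple of $\bar\psi_H$. So $\bar\psi_H(v)\geq0$ for all $H$.
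\end{proof}

Sets of normals will always be stable under positive scaling. Call such a set $N$ \newword{pencil-closed} if $d_1+d_2\in N$ whenever $d_1,d_2\in N$ and the functions $d_1$, $d_2$, $d_1+d_2$ are normals of three distinct members of one finite pencil.

\begin{lemma}\label{lem:parabolic}
Let $N$ be a pencil-closed set containing at least one of $\pm d$ for every normal $d$. If $N$ is not the set of all normals, then there is $v\neq0$ with $d(v)\geq0$ for all $d\in N$.
\end{lemma}

\begin{proof}
Put $\psi_H=\alpha_H$ if $\bar\alpha_H\in N$, and $\psi_H=-\alpha_H$ otherwise. The positive multiples of the $\bar\psi_H$ are exactly the elements of $N$, since in each class the $\bar\alpha_H$ occur with both signs.

Suppose that three of the $\psi_H$ satisfy a positive relation. Their hyperplanes lie in one pencil, and $-\bar\psi_H\in N$ for each of the three. For a finite pencil this holds because $N$ is pencil-closed, and for a class it holds because the relation must involve normals of both signs. Hence $\psi_H=\alpha_H$ for all three, which is impossible because these are positive on $D$.

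So the orientation is coherent. The corresponding biclosed set halves at least one class and is disjoint from the classes it does not halve. Lemma~\ref{lem:flow} supplies $v$.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose that $\cA=Z\sqcup Z'$ with $Z$ and $Z'$ nonempty, and that each pencil meeting both has only two members. Then $\cA$ is the product of $Z$ and $Z'$.
\end{lemma}

\begin{proof}
Both sets are unions of classes. If $H\in Z$ and $H'\in Z'$ are walls of a chamber, they meet in a face of codimension two lying on no third hyperplane. So $H'$ is also a wall of the adjacent chamber across $H$. Let $G$ be the chamber of $Z'$ containing $D$. All chambers of $\cA$ inside $G$ therefore have the same walls in $Z'$, and these are the walls of $G$.

Now $G$ is bounded modulo the common kernel of the normals of $Z'$, so its inward wall normals satisfy a relation with all coefficients positive. Hence the walls of $D$ in $Z'$ are the walls coming from certain simplex factors of $D$. Their normals span the same space as the normals of $Z'$. The same reasoning applies to $Z$, which accounts for the remaining factors of $D$. So the two spans are complementary.
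\end{proof}

\begin{prop}\label{prop:trichotomy}
Let $\cA$ be irreducible and let $B$ be biclosed. Then either $B$ or its complement is $S(C)$ for some chamber $C$, or else $B\in\cI_v$ for some $v\neq0$.
\end{prop}

\begin{proof}
Let $N$ be the set of positive multiples of the $\bar\psi_H$. For each $d\in N$ there is a sign $\epsilon(d)$ such that every hyperplane $\{d=c\}$ of $\cA$ with $\epsilon(d)c$ large points in the direction of increasing $d$. Let $d_1,d_2\in N$ and $d_1+d_2$ be normals of three members of a finite pencil. Translate the pencil by some $\lambda\in\Lambda$ for which $\epsilon(d_1)d_1(\lambda)$ and $\epsilon(d_2)d_2(\lambda)$ are both large. Coherence in the translated pencil gives $d_1+d_2\in N$. So $N$ is pencil-closed, and by Lemma~\ref{lem:parabolic} we may assume that it contains every normal.

Then $B$ halves no class. Let $Z$ be the union of the classes on which $B$ is finite, and $Z'$ the union of those on which it is cofinite. Suppose that three members of a finite pencil lie neither all in $Z$ nor all in $Z'$. Choose their normals so that $d_1+d_2+d_3=0$. There is $\lambda\in\Lambda$ with $d_i(\lambda)$ very negative for the members in $Z$ and very positive for those in $Z'$, because these three signs are not all equal. In the pencil translated by $\lambda$, the three functions $\bar\psi_H$ are positive multiples of $d_1,d_2,d_3$. This contradicts coherence.

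By Lemma~\ref{lem:split}, one of $Z$ and $Z'$ is empty. Now apply Lemma~\ref{lem:flow} to $B$ or to its complement.
\end{proof}

For a biclosed set $B$, put $F(B)=\{v:B\in\cI_v\}$. This cone is defined by imposing one of the conditions $d\geq0$, $d\leq0$, $d=0$ for each normal $d$, so it is a face of $\cA^\infty$. For any face $F$, write $R_F=R_v$, where $v$ is in the relative interior of $F$. Here is the precise form of Theorem~B.

\begin{theorem}\label{thm:class}
The biclosed sets of $\cA$ are exactly the sets
\[ B=R_F\cup\bigcup_ZB_Z. \]
Here $F$ is a face of $\cA^\infty$, the index $Z$ runs over the irreducible factors of $\cA_F$, and $B_Z$ is the separating set of a chamber of $Z$ or the complement of such a set in $Z$. The expression is unique, and $F=F(B)$.
\end{theorem}

\begin{proof}
These sets are biclosed by Lemma~\ref{lem:interval}. The classes which $B$ halves, and the halves it contains, determine $F$. This gives uniqueness.

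Conversely, let $B$ be biclosed, let $v$ lie in the relative interior of $F=F(B)$, and let $Z$ be a factor of $\cA_F$. By Proposition~\ref{prop:shadow} we may apply Proposition~\ref{prop:trichotomy} to $Z$. If $B\cap Z$ is not of the stated form, we get a vector $u$, not parallel to all of $Z$, with $\bar\psi_H(u)\geq0$ for all $H\in Z$. We may choose $u$ parallel to the other factors of $\cA_F$. Then $v+\varepsilon u\in F$ for small $\varepsilon>0$. This is impossible, since every normal of $Z$ vanishes on $F$.
\end{proof}

In particular, a finite biclosed set has $F=0$ and each $B_Z$ finite, so it is some $S(C)$.

\begin{cor}\label{cor:facts}
Let $\cA$ be irreducible and let $B\subseteq B'$ be biclosed.
\begin{enumerate}
\item[(a)] We have $F(B)=0$ if and only if $B$ is finite or cofinite.
\item[(b)] If $B$ is infinite, then $Q(B)$ is infinite.
\item[(c)] If $B=S(C)$ and $B\neq B'$, then $B'$ contains an upper wall of $C$.
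\item[(d)] If $v\in F(B)$ and $w\in F(B')$, then no normal has $d(v)>0>d(w)$. Hence $F(B)$ and $F(B')$ are faces of a common chamber of $\cA^\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is immediate. For (b), it suffices to find $v\neq0$ with $R_v\subseteq B$. If $F(B)\neq0$ this is clear. If $B=\cA\setminus S(C)$, take $v=p-q$ with $q\in C$ and $q\neq p$. For (c), change the base to $C$. By (b) and the description of finite biclosed sets, the nonempty biclosed set $B'\setminus B$ contains the separating set of some other chamber, and hence a wall of $C$. For (d), such a normal would give hyperplanes $\{d=c\}$, with $c$ large, lying in $R_v\cap R_{-w}\subseteq B\setminus B'$.
\end{proof}

\begin{proof}[Proof of Theorem D]
We first show that if $B\subset B'$ are biclosed and $|B'\setminus B|\geq2$, then some biclosed set lies strictly between them. We use induction on dimension. The claim for a product follows from the claim for its factors, so let $\cA$ be irreducible. If $B$ is finite, add to it the wall given by Corollary~\ref{cor:facts}(c). If $B'$ is cofinite, pass to complements. Otherwise there are nonzero $v\in F(B)$ and $w\in F(B')$. The biclosed sets
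\[ A_1=R_v\cup(B'\cap\cA_v),\qquad A_2=R_w\cup(B\cap\cA_w) \]
lie between $B$ and $B'$, and we may assume that each equals $B$ or $B'$. If $A_1=B'$ or $A_2=B$, then $B$ and $B'$ both lie in $\cI_v$ or both lie in $\cI_w$. In that case induction applies, by Lemma~\ref{lem:interval} and Proposition~\ref{prop:shadow}. If $A_1=B$ and $A_2=B'$, then $B'\setminus B\subseteq R_{-v}\cap R_w$, which is empty by Corollary~\ref{cor:facts}(d). This proves the claim.

A maximal chain contains $\emptyset$ and $\cA$ and is closed under unions and intersections. Given $H\neq H'$, consider its largest member containing neither and its smallest member containing both. By the claim these are not consecutive, so some member contains exactly one of $H$ and $H'$. Declare $H<H'$ if some member contains $H$ but not $H'$. This is a total order, and it is the only one in which all members are initial sections. The section $\{H':H'\leq H\}$ is the smallest member containing $H$. So every initial section is a union of members, and belongs to the chain.
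\end{proof}

\section{Simplicial shadows imply the lattice property}\label{sec:lattice}

\begin{theorem}\label{thm:key}
Suppose that every irreducible shadow of $\cA$ is simplicial. Then every closed set $K\subseteq\cA$ has a greatest biclosed subset.
\end{theorem}

\begin{proof}
We use induction on $n$. The statement for a product follows from the statement for its factors. If $n\leq1$, then $K$ is either biclosed or has no nonempty biclosed subset. So assume that $\cA$ is irreducible, hence simplicial, and that $n\geq2$.

Let $\cP$ be the set of biclosed subsets of $K$. By Zorn's lemma every member of $\cP$ lies below a maximal one, and we must show that there is only one maximal member. We begin with two observations.

\smallskip
\textbf{Observation 1:} \emph{If $v\neq0$ and $R_v\subseteq K$, then $\cP\cap\cI_v$ has a greatest element $M_v$, and $M_v\supseteq B\cap\cA_v$ for all $B\in\cP$.} Indeed, by induction $K\cap\cA_v$ has a greatest subset which is biclosed in $\cA_v$, and $M_v$ is the union of that subset with $R_v$. In particular, a maximal member $M$ of $\cP$ equals $M_v$ for every nonzero $v\in F(M)$. For a ray $r$, we write $\cI_r$ and $M_r$ for $\cI_v$ and $M_v$, where $v$ spans $r$.

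\smallskip
\textbf{Observation 2:} \emph{If $K$ is cofinite, and $M$ is maximal in $\cP$ with $F(M)\neq0$, then $M$ is finite on some class.} Suppose not, and take $v$ in the relative interior of $F(M)$. By Theorem~\ref{thm:class}, the set $\cA\setminus M$ is the union of $R_{-v}$ and the separating set of a chamber of $\cA_v$. Lemma~\ref{lem:interval}(b), applied to $-v$, gives a chamber $C$ with $\cA\setminus K\subseteq S(C)\subseteq\cA\setminus M$. Then $\cA\setminus S(C)$ lies in $\cP$ and is larger than $M$, a contradiction.

\smallskip
\textbf{Case 1: Some maximal member is finite.} Write it as $S(C)$. By Lemma~\ref{lem:chambers}(b), the chamber $C$ is the greatest element of $Q(K)$. So $Q(K)$ is finite, and by Corollary~\ref{cor:facts}(b) every member of $\cP$ is finite. Hence $S(C)$ is the greatest member.

\smallskip
\textbf{Case 2: No maximal member is finite, and some member of $\cP$ is cofinite.} By Lemma~\ref{lem:chambers}(c), there is a greatest cofinite member $M_0$. Let $M$ be maximal, and suppose that $0\neq v\in F(M)$. By Observation~1 we have $M\supseteq M_0\cap\cA_v$. So $M$ is cofinite on the classes in $\cA_v$, and it halves the others. This contradicts Observation~2. Hence $F(M)=0$, so $M$ is cofinite and $M=M_0$.

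\smallskip
\textbf{Case 3: No maximal member is finite, and no member of $\cP$ is cofinite.} Every maximal member $M$ now has $F(M)\neq0$, so it is $M_r$ for some ray $r$. There are therefore only finitely many maximal members. Assume that there are at least two.

Call a member of $\cP$ \emph{ambiguous} if it lies below two distinct maximal members. The empty set is ambiguous. So is the union of any chain of ambiguous sets, since there are finitely many maximal members. Choose a maximal ambiguous set $B$, lying below maximal members $M\neq M'$. Then
\begin{equation}\label{eq:stuck}
\parbox{0.8\textwidth}{if $A,A'\in\cP$ satisfy $B\subsetneq A\subseteq M$ and $B\subsetneq A'\subseteq M'$, then $A$ and $A'$ have no common upper bound in $\cP$.}
\end{equation}
Indeed, a maximal member above both would differ from $M$ or from $M'$, making $A$ or $A'$ ambiguous.

\smallskip
\textbf{Verification that $F(B)\neq0$:} Otherwise $B=S(C)$. By Corollary~\ref{cor:facts}(c), there are upper walls $H\in M$ and $H'\in M'$ of $C$. Put $A=B\cup\{H\}$ and $A'=B\cup\{H'\}$. Either $H=H'$, or the pencil of $H$ and $H'$ lies in $K$ and the last chamber of their polygon gives an upper bound for $A$ and $A'$ in $\cP$. Both possibilities contradict \eqref{eq:stuck}.

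\smallskip
\textbf{Verification that $F(M)$ and $F(M')$ are distinct rays of one chamber:} Let $r$ be a ray of $F(B)$. The sets $A=R_r\cup(M\cap\cA_r)$ and $A'=R_r\cup(M'\cap\cA_r)$ satisfy $B\subseteq A\subseteq M$ and $B\subseteq A'\subseteq M'$, and both lie below $M_r$. By \eqref{eq:stuck}, at least one of $M$ and $M'$ agrees with $B$ on $\cA_r$.

Suppose that $M$ does. We claim that $F(M)$ is the facet of $F(B)$ opposite to $r$. By Corollary~\ref{cor:facts}(d) and Proposition~\ref{prop:infinity}, both $F(B)$ and $F(M)$ are faces of one simplicial chamber. Let its rays be $r_1,\dots,r_n$, and let $d_i$ be a normal of the wall opposite to $r_i$. Then $r_i$ is a ray of $F(B)$ if and only if $B$ halves the class with normal $d_i$, and likewise for $M$. For $r_i\neq r$, that class lies in $\cA_r$. So $F(B)$ and $F(M)$ have the same rays apart from $r$. If $r$ were a ray of $F(M)$, then $B$ and $M$ would both lie in $\cI_r$ and would be equal. This is impossible because $B$ is ambiguous, and the claim follows.

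The claim also holds for $M'$. So each of $M$ and $M'$ agrees with $B$ on $\cA_r$ for at most one ray $r$ of $F(B)$, and $F(B)$ has at most two rays. It cannot have just one, since $F(M)$ and $F(M')$ are nonzero. Thus $F(B)$ has exactly two rays, and we may name them so that $F(M)=r$ and $F(M')=r'$.

\smallskip
\textbf{Verification that $M$ and $M'$ are finite on no class:} A class on which $M$ is finite lies in $\cA_r$, and $M\supseteq M'\cap\cA_r$ by Observation~1. So $M'$ is finite on that class too. By symmetry, $M$ and $M'$ are finite on the same classes. By Theorem~\ref{thm:class}, the union of these classes is a union of irreducible factors of $\cA_r$, and also a union of irreducible factors of $\cA_{r'}$. It is empty by Lemma~\ref{lem:common}.

\smallskip
\textbf{Verification that $K$ is cofinite:} Let $N$ be the set of normals $d$ such that $K$ contains every hyperplane $\{d=c\}$ of $\cA$ with $c$ sufficiently large. By the previous step, $N$ contains every normal which is nonnegative on $r$, and every normal which is nonnegative on $r'$.

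We check that $N$ is pencil-closed. Let $d_1,d_2\in N$ and $d_1+d_2$ be normals of three members of a finite pencil. Translate these members by a vector $\lambda\in\Lambda$ with $d_1(\lambda)$ and $d_2(\lambda)$ large. Their functions $\alpha_H$ are then, up to scaling, $c_1-d_1$, $c_2-d_2$ and the sum of these, with $c_1$ and $c_2$ large. The first two hyperplanes lie in $K$, so the third does as well. Thus $K$ contains hyperplanes $\{d_1+d_2=c\}$ with $c$ arbitrarily large. Since $K$ is order-convex in this class, $d_1+d_2\in N$.

A vector on which all of $N$ is nonnegative lies in $r\cap r'=0$. By Lemma~\ref{lem:parabolic}, the set $N$ contains every normal. So $K$ is cofinite.

\smallskip
The last two verifications contradict Observation~2. Hence $\cP$ has only one maximal member.
\end{proof}

\section{Conclusion of the proof}\label{sec:conclusion}

\begin{proof}[Proof of Theorem A]
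\textbf{(2) implies (1) and the formula for joins.} Let $K$ be the closure of the union of a family of biclosed sets. The greatest biclosed subset of $K$ is closed and contains the union, so it equals $K$. Thus $K$ is biclosed, and it is the join of the family. Meets are obtained by taking complements. The irreducible factors of $\cA$ are simplicial, so Theorem~B identifies the finite biclosed sets.

\smallskip
\textbf{(1) implies (3).} We first check the hypothesis of Lemma~\ref{lem:test}. Take $P$ as the base chamber, and let $U$ be the join of the biclosed sets $\{H\}$ for $H\in\cH$. Some chamber lies beyond all members of $\cH$, so $U$ is finite. Thus $U=S(P_\cH)$ for some chamber $P_\cH$. Let $H'\in\cA$ miss a point $x$ of $\bigcap\cH$. We must show that $H'\notin U$.

If $\alpha_{H'}(x)>0$, choose a chamber $C$ with $x\in\overline C$ which lies beyond all members of $\cH$. Then $S(C)$ contains $\cH$ but not $H'$. If $\alpha_{H'}(x)<0$, choose a chamber $C$ with $x\in\overline C$ which lies beyond no member of $\cH$. Then $\cA\setminus S(C)$ contains $\cH$ but not $H'$. In both cases $H'\notin U$. So $\cA$ is polysimplicial.

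Now let $\cB$ be a two-dimensional shadow with at least three classes. It is irreducible, and it is polysimplicial by Proposition~\ref{prop:shadow}. Suppose that one of its chambers is a parallelogram, and take $D$ inside that chamber. By Lemma~\ref{lem:interval}, the poset $\Bic(\cB)$ is an interval of $\Bic(\cA)$, hence a lattice. We work in $\cB$. Let $H$ and $H'$ be opposite sides of the parallelogram, parallel to $u\neq0$. They are the extreme members of the class $\cB_u$, so the join of $\{H\}$ and $\{H'\}$ contains $\cB_u$. The join also lies in $R_u\cup\cB_u$ and in $R_{-u}\cup\cB_u$, so it equals $\cB_u$. But $\cB_u$ is neither finite nor cofinite, and it halves no class. This contradicts Proposition~\ref{prop:trichotomy}.

\smallskip
\textbf{(3) implies (2).} Suppose that $\cB$ is an irreducible shadow which is not simplicial, of the least possible dimension. By (3), its dimension is at least three. By Proposition~\ref{prop:shadow}, it has a chamber $P$ which is a product of at least two simplices. Let $\cH$ be the set of walls coming from a simplex of least dimension, and let $L$ be the common kernel of their normals in the space of $\cB$. Then $\dim L\geq2$. Since $L$ is a union of faces of $\cB^\infty$, it contains distinct rays $r$ and $r'$ of one chamber.

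The members of $\cH$ are walls of the chamber of $\cB_r$ containing $P$, and their normals form a circuit. By minimality the irreducible factors of $\cB_r$ are simplicial, so $\cH$ is exactly the set of walls contributed by one of them. The normals of that factor span the annihilator of $L$, so the factor is $\cB_L$. In the same way $\cB_L$ is an irreducible factor of $\cB_{r'}$. This contradicts Lemma~\ref{lem:common}.
\end{proof}

A periodic simplicial line arrangement satisfies (3), since it is its own only two-dimensional shadow. The following proposition completes the first part of Theorem~C.

\begin{prop}
Let $\cC$ be an affine Coxeter arrangement with bounded chambers, and let $X$ be a nonempty intersection of hyperplanes of $\cC$, possibly the whole space. Then the arrangement $\cC^X$ cut out on $X$ is periodic and satisfies condition (2).
\end{prop}

\begin{proof}
The direction of $X$ is spanned by lattice vectors, so $\cC^X$ is periodic. Let $L$ be a subspace of that direction. The reflections in the hyperplanes of $\cC_L$ permute $\cC_L$, so $\cC_L$ is an affine Coxeter arrangement with bounded chambers. Its irreducible factors are therefore simplicial \cite[Chapter V, \S3]{Bourbaki}.

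Every hyperplane containing $X$ belongs to $\cC_L$, and $(\cC^X)_L$ is the restriction of $\cC_L$ to $X$. An intersection of hyperplanes in a product is a product of such intersections, so this restriction is a product of restrictions of the factors. Each of these is simplicial, because its chambers are faces of simplices. Thus an irreducible shadow of $\cC^X$ is simplicial.
\end{proof}

\section{Difficulties in affine Weyl groupoids}\label{sec:counter}

Let $n\geq3$, and let $T_1,\dots,T_n$ be periodic, possibly empty, subsets of $\frac12\ZZ$. Let $\cD(T)$ be the arrangement of the hyperplanes
\[ x_i\pm x_j=m\quad(i<j,\ m\in\ZZ),\qquad\qquad x_i=t\quad(t\in T_i). \]
Taking every $T_i$ to be $\emptyset$, $\ZZ$ or $\frac12\ZZ$ gives the Coxeter arrangements of types $\widetilde D_n$, $\widetilde B_n$ and $\widetilde C_n$. Following \cite{CMW}, a simplicial arrangement is \newword{crystallographic} if its defining functions can be scaled so that, for each chamber, all of them are integer combinations of those defining its walls. These are the arrangements which come from Weyl groupoids.

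\begin{prop}\label{prop:family}
The arrangement $\cD(T)$ is simplicial and crystallographic. Its extended weak order is a lattice for every base chamber if and only if, for all $i\neq j$, one of the following holds:
\begin{enumerate}
\item[(i)] $T_i=T_j=\emptyset$;
\item[(ii)] whenever $a,b\in\frac12\ZZ$ and $a+b\notin\ZZ$, we have $a\in T_i$ or $b\in T_j$.
\end{enumerate}
\end{prop}

\begin{proof}
The affine Weyl group of type $\widetilde D_n$ permutes the hyperplanes $x_i=t$ with $t\in\frac12\ZZ$. So for the first claim it suffices to see how any collection of these cuts the alcove
\[ 1-x_2>x_1>x_2>\cdots>x_{n-1}>|x_n|. \]
Only $x_1=\frac12$ and $x_n=0$ meet this alcove. We have
\[ 1-x_1-x_2=(x_1-x_2)+(1-2x_1),\qquad x_{n-1}+x_n=(x_{n-1}-x_n)+2x_n. \]
These identities show that choosing a side of either hyperplane adds one inequality and makes another redundant. So every piece is bounded by $n+1$ hyperplanes, and is a simplex. Scale the defining functions as $x_i\pm x_j-m$ and $2(x_i-t)$. They all lie in the free abelian group which has the wall functions of the alcove as a basis. The same identities show that the wall functions of each piece form another basis. So $\cD(T)$ is crystallographic.

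We now apply condition (3) of Theorem~A. The normals lie in a root system of type $B_n$. So a two-dimensional shadow with at least three classes is either the triangular arrangement of type $\widetilde A_2$, or the shadow in the coordinates $(x_i,x_j)$ for a pair violating (i). In the latter, the lines $x_i\pm x_j=m$ form squares centered at the points $(a,b)$ appearing in (ii). The only other lines which can cross such a square are its diagonals $x_i=a$ and $x_j=b$. So this shadow is simplicial exactly when (ii) holds.
\end{proof}

For instance, we get a lattice whenever every $T_i$ contains $\ZZ$, and we do not get one for all base chambers when $T=(\ZZ,\emptyset,\dots,\emptyset)$. The failure can be seen by hand.

\begin{example}
In $\RR^3$, take $T=(\ZZ,\emptyset,\emptyset)$ and $v=e_3$. The shadow $\cA_v$ consists of the lines $x_1\pm x_2\in\ZZ$ and $x_1\in\ZZ$. Choose $D$ over its chamber $\{0<x_1+x_2<1,\ 0<x_1-x_2<1\}$. Let $H_m$ be the hyperplane $x_1+x_2=m$. As in Section~\ref{sec:conclusion}, a join of $R_v\cup\{H_0\}$ and $R_v\cup\{H_1\}$ would have to be $R_v\cup\{H_m:m\in\ZZ\}$. The complement of this set is not closed, because
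\[ x_1+x_2+1=2x_1+(1-x_1+x_2) \]
and both summands are positive on $D$.
\end{example}

Finally, consider the twisted affine Lie superalgebra $A(2k-1,2\ell-1)^{(2)}$ of van de Leur \cite{vdL}, where $k,\ell\geq1$ and $n=k+\ell\geq3$. Its roots are listed in \cite[Table 1]{You}. Apart from the multiples of $\delta$, they are
\[ \pm e_i\pm e_j+\ZZ\delta\quad(i\neq j),\qquad \pm2e_i+(2\ZZ+1)\delta\quad(i\leq k),\qquad \pm2e_j+2\ZZ\delta\quad(j>k). \]
Their hyperplanes meet $\{\delta=1\}$ in $\cD(T)$, with $T_i=\ZZ+\frac12$ for $i\leq k$ and $T_j=\ZZ$ for $j>k$. For $i\leq k<j$, condition (i) fails, and so does (ii) at $(a,b)=(0,\frac12)$. This completes the proof of Theorem~C and answers Question~\ref{q:main}.

\section{Remarks on other arrangements}\label{sec:remarks}

We have used periodicity to ensure that there are finitely many classes, each infinite in both directions with bounded gaps, and to move pencils far away in Proposition~\ref{prop:trichotomy} and Theorem~\ref{thm:key}. There are affine simplicial arrangements which are not periodic, such as $\cD(T)$ with aperiodic sets $T_i$. We do not know whether the lattice property is decided by two-dimensional shadows for all of them.

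Theorem~A, like the theorem of Bj\"orner, Edelman and Ziegler quoted in the introduction, concerns all base chambers at once. When its conditions fail, we have not determined which individual base chambers still give a lattice. Our arguments also rely on Euclidean geometry throughout, and they say nothing about Coxeter groups of indefinite type.

\begin{thebibliography}{99}

\bibitem{Rank3} G.~Barkley, C.~Defant, P.~Hersh, J.~McCammond, T.~McConville and D.~E Speyer, \emph{Extended weak order in all rank three Coxeter groups}, arXiv:2610.38849.

\bibitem{BS2} G.~T. Barkley and D.~E Speyer, \emph{Combinatorial descriptions of biclosed sets in affine type}, arXiv:2207.05998.

\bibitem{BS} G.~T. Barkley and D.~E Speyer, \emph{Affine extended weak order is a lattice}, arXiv:2311.05737.

\bibitem{BEZ} A.~Bj\"orner, P.~H. Edelman and G.~M. Ziegler, \emph{Hyperplane arrangements with a lattice of regions}, Discrete Comput. Geom. \textbf{5} (1990), 263--288.

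\bibitem{Bourbaki} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem{CMW} M.~Cuntz, B.~M\"uhlherr and C.~J. Weigel, \emph{On the Tits cone of a Weyl groupoid}, arXiv:1803.09521.

\bibitem{DyerII} M.~Dyer, \emph{Groupoids, root systems and weak order II}, arXiv:1110.3657.

\bibitem{Dyer} M.~Dyer, \emph{On the weak order of Coxeter groups}, Canad. J. Math. \textbf{71} (2019), 299--336.

\bibitem{DG} M.~Dyer and H.~Gimenez, \emph{Root systems, Tits cones and imaginary cones of Brink--Howlett groupoids}, arXiv:2606.12937.

\bibitem{IW} O.~Iyama and M.~Wemyss, \emph{Tits cone intersections and applications}, preprint.

\bibitem{McC} T.~McConville, \emph{Biclosed sets in real hyperplane arrangements}, arXiv:1411.1305.

\bibitem{Newman} M.~H.~A. Newman, \emph{On theories with a combinatorial definition of ``equivalence''}, Ann. of Math. (2) \textbf{43} (1942), 223--243.

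\bibitem{vdL} J.~W. van de Leur, \emph{A classification of contragredient Lie superalgebras of finite growth}, Comm. Algebra \textbf{17} (1989), 1815--1841.

\bibitem{Wang} W.~Wang, \emph{Infinite reduced words, lattice property and braid graph of affine Weyl groups}, arXiv:1803.03017.

\bibitem{You} M.~Yousofzadeh, \emph{Classification of bases of twisted affine root supersystems}, arXiv:1910.02428.

\end{thebibliography}

\end{document}
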